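\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\Ray}{\mathsf S}
\newcommand{\HL}{\overline{\mathbb R}_+}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A topological characterization of the infinite projective space of the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The infinite projective space $\HL\mathsf P^\infty$ of the half-line is the space of rays of the cone of nonnegative finitely supported sequences, taken with the product topology. It is a superconnected Hausdorff manifold modeled on $\IR^{<\w}$. Banakh and Stelmakh conjectured that it is characterized by a superskeleton of $Z$-sets whose differences are homeomorphic to $\IR^{<\w}$.

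We disprove this conjecture and prove a characterization that replaces it. A second-countable space is homeomorphic to $\HL\mathsf P^\infty$ if and only if it has a canonical superskeleton with layers homeomorphic to $\IR^{<\w}$ and a base whose cells meet every layer in contractible or empty sets. Among the convex cones that are countable unions of finite-dimensional compacta, we determine exactly those whose space of rays is homeomorphic to $\HL\mathsf P^\infty$. We also prove universality and homogeneity theorems for this space.
\end{abstract}
\maketitle

\section{Introduction}

Call a topological space {\em superconnected} if the closures of finitely many nonempty open sets always have a common point. Call it {\em coregular} if it is Hausdorff and the complement of every such intersection of closures is regular. Spaces with both properties appear when one projectivizes a vector space carrying the product topology. For the rational projective space $\IQ\mathsf P^\infty$, superconnectedness was observed by Gelfand and Fuks \cite{GF}.

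A {\em cone} is a subset $C$ of a real topological vector space that is invariant under the group $\IR_+$ of positive scalars. Its {\em ray space} is the quotient space $\Ray(C)=(C\setminus\{0\})/\IR_+$. Let $\sigma=\IR^{<\w}$ be the subspace of finitely supported sequences in the Tychonoff product $\IR^\w$, and let $\HL=[0,\infty)$. The {\em infinite projective space of the half-line} is
$$\IP=\HL\mathsf P^\infty=\Ray(\HL^{<\w}).$$
Banakh and Stelmakh \cite{BS} study such spaces by means of the following notion.

\begin{definition}
A {\em superskeleton} of a space $X$ is a decreasing sequence $(X_n)_{n\in\w}$ of nonempty closed sets such that
\begin{itemize}
\item $X_0=X$, $\bigcap_nX_n=\emptyset$, and each $X\setminus X_n$ is regular;
\item the closure of any nonempty relatively open subset of any $X_n$ contains some $X_m$.
\end{itemize}
It is {\em canonical} if each $X_{n+1}$ is nowhere dense in $X_n$.
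\end{definition}

We call $\dot X_n=X_n\setminus X_{n+1}$ the $n$-th {\em layer} and say that its points have {\em level} $\ell(x)=n$. A space with a superskeleton is Hausdorff, and each of its compact subsets meets only finitely many layers. If the space is second-countable, then all the sets $X\setminus X_n$ are metrizable. The sets $\IP_n=\{x\in\IP:x_i=0\mbox{ for }i<n\}$ form a canonical superskeleton of $\IP$.

The main theorem of \cite{BS} says that $\IQ\mathsf P^\infty$ is, up to homeomorphism, the only countable second-countable space with a superskeleton. That paper also proposes a counterpart for manifolds. Recall that a closed set $A\subseteq X$ is a {\em $Z$-set} if the maps of the Hilbert cube into $X\setminus A$ are dense, in the compact-open topology, among its maps into $X$.

\begin{conjecture}[Banakh, Stelmakh]
Among Hausdorff spaces $X$, the space $\IP$ is characterized by the following property:
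\begin{itemize}
\item[$(*)$] $X$ has a superskeleton in which, whenever $n<m$, the set $X_m$ is a $Z$-set in $X_n$ and $X_n\setminus X_m\cong\sigma$.
\end{itemize}
\end{conjecture}

\begin{theorem}\label{t:false}
The conjecture is false. The closed hemisphere $\Ray(\{x\in\IR^{<\w}:x_0\ge0\})$ has property $(*)$ and is not homeomorphic to $\IP$. Moreover, there are continuum many pairwise non-homeomorphic spaces with property $(*)$.
\end{theorem}

A small open set accumulates at every point of sufficiently high level. Property $(*)$ says nothing about the homotopy type of this set, or of its exterior, near such a point, and this is the information that has to be added. A {\em cell} of a base $\B$ is an open set
$$B_1\cap\dots\cap B_k\setminus(\overline{B}_{k+1}\cup\dots\cup\overline{B}_l),\qquad B_1,\dots,B_l\in\B,\quad 0\le k\le l,$$
where the empty intersection is the whole space. Our principal result is the following characterization.

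\begin{theorem}\label{t:main}
A topological space is homeomorphic to $\IP$ if and only if it is second-countable and has a canonical superskeleton and a base $\B$ such that every layer is homeomorphic to $\sigma$ and meets every cell of $\B$ in a contractible or empty set.
\end{theorem}

By an {\em fd-compactum} we mean a finite-dimensional compact metrizable space. A countable union of fd-compacta is called {\em $\sigma$-fd-compact}. By results of Curtis, Dobrowolski and Mogilski \cite{CDM} and of Dobrowolski \cite{Dob}, all infinite-dimensional $\sigma$-fd-compact convex sets in metrizable locally convex spaces are homeomorphic. The hemisphere shows that the corresponding statement about ray spaces needs a hypothesis. We find the exact one.

\begin{theorem}\label{t:cones}
Let $C\ni0$ be a $\sigma$-fd-compact convex cone in a metrizable locally convex space $E$. The ray space $\Ray(C)$ is homeomorphic to $\IP$ if and only if for every continuous seminorm $p$ on $E$ there is a continuous seminorm $q$ such that the image of $C\cap\ker p$ in $E/\ker q$ is not a finite-dimensional linear subspace.
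\end{theorem}

The universality and the finite homogeneity of $\IQ\mathsf P^\infty$, both proved in \cite{BS}, extend as follows.

\begin{theorem}\label{t:univ}
Every second-countable coregular $\sigma$-fd-compact space embeds into $\IP$. Every homeomorphism between two fd-compacta in $\IP$ extends to a homeomorphism of $\IP$.
\end{theorem}

The metrizable prototype of Theorem~\ref{t:main} is Mogilski's characterization of $\sigma$ \cite{Mog}. It does not apply to $\IP$, on which every continuous real function is constant, and we use the classical theory only inside the metrizable pieces. Bases with contractible finite intersections come from Toru\'nczyk's criterion for absolute neighborhood retracts \cite{Tor78}. From \cite{BS} we take the plan of a back-and-forth construction that alternately extends a partial map and imposes a condition ensuring continuity. There the conditions are equalities $h(U)=V$ for carefully matched open sets. We keep instead a relation between the two spaces, with open projections and contractible fibers, which has to contain the graph of the future homeomorphism.

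All the positive results rest on one uniqueness statement, Theorem~\ref{t:key}. We state it and apply it to cones in Section~\ref{s:cones}, and prove it in Section~\ref{s:main}. Section~\ref{s:false} contains the counterexamples, and Section~\ref{s:cells} treats bases with contractible cells.

\section{Topological copies of $\IP$ among ray spaces}\label{s:cones}

All maps are continuous. A {\em $\sigma$-manifold} is a separable metrizable space locally homeomorphic to $\sigma$. We use the following known facts.
\begin{itemize}
\item[(F1)] Every infinite-dimensional $\sigma$-fd-compact convex subset of a metrizable locally convex space is homeomorphic to $\sigma$ (\cite{CDM}, \cite{Dob}; see \cite[Theorem~1]{BBK}). In particular, $\HL^{<\w}\cong\sigma$.
\item[(F2)] A $\sigma$-manifold $M$ is a $\sigma$-fd-compact ANR whose compact subsets are nowhere dense. If a map of an fd-compactum into $M$ is injective on a closed set, then it is a uniform limit of embeddings that agree with it on this set \cite{Mog}.
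\item[(F3)] A contractible, locally contractible, $\sigma$-fd-compact metrizable space $T$ is an AR \cite{Hav}, and $T\times\sigma\cong\sigma$ \cite{Tor74}.
\end{itemize}
Recall also that an open subset of an ANR is an ANR, and that a weakly contractible ANR is contractible and is an AR.

Once a superskeleton is fixed, we call an open set {\em trivial} if it meets every layer in a contractible or empty set. The next definition isolates what the uniqueness proof needs.

\begin{definition}\label{d:tame}
A second-countable space $X$ with a fixed canonical superskeleton is {\em tame} if its layers are $\sigma$-manifolds and there are a base $\B$, closed under finite intersections, and families $\G_0\subseteq\G_1\subseteq\cdots$ of trivial open sets such that $X\in\G_0$ and the following conditions hold, where $\G=\bigcup_m\G_m$.
\begin{itemize}
\item[(T1)] If $F\in\G_n$, $B\in\B$ and $B\cap X_n\ne\emptyset$, then $F\cap B\in\G$.
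\item[(T2)] Let $\F\subseteq\G$ be finite, and let $K_1,\dots,K_s$ be compact sets with open neighborhoods $U_1,\dots,U_s$. For every sufficiently large $m$ there are closed neighborhoods $D_a\subseteq U_a\cup X_m$ of the sets $K_a$ such that $F\setminus\bigcup_{a\in T}D_a\in\G_m$ for all $F\in\F$ and $T\subseteq\{1,\dots,s\}$.
\end{itemize}
\end{definition}

A compact set is {\em layered} if its intersection with each layer is an fd-compactum (possibly empty).

\begin{theorem}\label{t:key}
Let $X$ and $Y$ be tame spaces and let $K\subseteq X$ be a layered compact set. Every level-preserving embedding $K\to Y$ extends to a level-preserving homeomorphism of $X$ onto $Y$. In particular, any two tame spaces are homeomorphic.
\end{theorem}

Triviality will usually be checked with the following observation.

\begin{lemma}\label{l:flow}
Let $F'\subseteq F$ be subsets of a topological vector space. Suppose that for any compact sets $Z\subseteq F$ and $Z'\subseteq F'$ there is a vector $e$ such that $Z+te\subseteq F$ and $Z'+te\subseteq F'$ for all $t\ge0$, and $Z+te\subseteq F'$ for some $t\ge 0$. Then the inclusion $F'\subseteq F$ is a weak homotopy equivalence.
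\end{lemma}

\begin{proof}
Translation deforms any map $(D^k,\partial D^k)\to(F,F')$, through maps of pairs, to a map into $F'$.
\end{proof}

For the rest of this section, $C$ and $E$ are as in Theorem~\ref{t:cones}. Let $0=p_0\le p_1\le\cdots$ be continuous seminorms such that every continuous seminorm is bounded by a multiple of some $p_n$. Let $N_n=\ker p_n$, and let $\pi_n$ be the projection of $E$ onto the space $E/N_n$, normed by $p_n$. Put
$$C_n=C\cap N_n,\qquad X=\Ray(C),\qquad X_n=\Ray(C_n).$$
We identify subsets of $X$ with cones contained in $C\setminus\{0\}$. The space $X$ is second-countable, and $X\setminus X_n\cong\{x\in C:p_n(x)=1\}$ is metrizable. A subset of $X\setminus X_n$ has the homotopy type of the corresponding cone.

Let $\B$ consist of the traces on $C$ of the open convex cones $B\subseteq E\setminus\{0\}$ that satisfy $B+N_m=B$ for some $m$. This is a base of $X$ closed under finite intersections. If $B$ is such a cone, $m\ge n$, $x\in B\cap C_n$ and $y\in C_m$, then $y+tx\in B\cap C_n$ for all $t>0$. Hence
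\begin{equation}\label{e:closure}
\mbox{the closure of every nonempty open subset of $X_n$ contains some $X_m$.}
\end{equation}

\begin{proposition}\label{p:convex}
Suppose that for every $n$ the set $\pi_{n+1}(C_n)$ is not a finite-dimensional linear subspace. Then $(X_n)_{n\in\w}$ is a canonical superskeleton that makes $X$ tame.
\end{proposition}

\begin{proof}
By the hypothesis there are vectors $e_n\in C_n\setminus C_{n+1}$. Adding small positive multiples of $e_n$ shows that $X_{n+1}$ is nowhere dense in $X_n$. In view of \eqref{e:closure}, we have a canonical superskeleton.

The layer $\dot X_n$ is covered by the open sets $X_n\cap\{\varphi>0\}$, where $\varphi$ is a linear functional with $|\varphi|\le p_{n+1}$. Such a set is homeomorphic to the $\sigma$-fd-compact convex set $C_n\cap\{\varphi=1\}$. If it is nonempty, this convex set contains a translate of $C_{n+1}$, and it is infinite-dimensional because the vectors $e_i$ are linearly independent. By (F1), the layers are $\sigma$-manifolds.

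Let $\G_m$ consist of $X$ and of all trivial open sets $F$ with $F+C_m\subseteq F$ and $F\cap C_m=\emptyset$. These families increase with $m$.

\begin{claim}\label{cl:1}
The set $X$ and all members of $\B$ are trivial. Consequently, $\B\subseteq\G$.
\end{claim}

\begin{proof}
Let $B\in\B$ or $B=C$. The cone $B\cap\dot X_j$ is relatively open in the convex set $C_j$. So any map of a sphere into it is homotopic in it to a piecewise linear map $f$, with values in the convex hull of a finite set $A\subseteq B\cap C_j$.

There is $e\in C_j$ such that $-\pi_{j+1}(e)$ is not a nonnegative combination of points of $\pi_{j+1}(A)$. Otherwise $\pi_{j+1}(C_j)$ would be a symmetric convex cone of finite dimension, that is, a finite-dimensional subspace. For all small $t>0$ the convex set $\operatorname{conv}(A)+te$ lies in $B\cap C_j$ and misses $N_{j+1}$. Thus $f$ is homotopic to $f+te$, which is null-homotopic in $B\cap\dot X_j$.
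\end{proof}

\begin{claim}
Condition {\rm(T1)} holds.
\end{claim}

\begin{proof}
Let $F\in\G_n$, $B\in\B$ and $e\in B\cap C_n$. By Claim~\ref{cl:1} we may assume that $F\ne X$, so that $F$ meets only layers $\dot X_j$ with $j<n$. Adding $te$, $t\ge0$, preserves both $F\cap\dot X_j$ and $B$. For large $t$ it carries any given compact subset of $C$ into $B$. By Lemma~\ref{l:flow}, the sets $F\cap B\cap\dot X_j$ and $F\cap\dot X_j$ are weakly equivalent. Hence $F\cap B$ is trivial, and it belongs to $\G_m$ for large $m$.
\end{proof}

\begin{claim}
Condition {\rm(T2)} holds.
\end{claim}

\begin{proof}
Choose $k$ so large that $\F\subseteq\G_k$, that $p_k>0$ on every $K_a$, and that each $K_a$ lies in the interior of a closed cone $\Gamma_a\subseteq E$ with
$$N_k\subseteq\Gamma_a=\Gamma_a+N_k\quad\mbox{and}\quad\Gamma_a\cap C\subseteq U_a\cup N_k.$$
For $\Gamma_a$ one can take the closed cone generated by a small $p_k$-neighborhood of a compact subset of $C$ representing $K_a$.

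Fix any $m>k$. The cone $\pi_m(C_k)$ is not a finite-dimensional subspace, because it projects onto $\pi_{k+1}(C_k)$. We define a function $g$ on $E$ in one of two ways.
\begin{itemize}
\item[(i)] If $\pi_m(C_k)$ is not a linear subspace, choose $e\in C_k$ with $-\pi_m(e)\notin\pi_m(C_k)$ and put $g(x)=\inf_{t\ge0}p_m(x+te)$.
\item[(ii)] If $\pi_m(C_k)$ is an infinite-dimensional linear subspace, put $g=p_m$.
\end{itemize}
In both cases $g$ is continuous, positively homogeneous and invariant under translations by $N_m$. It vanishes on $N_m$ and is positive on $C_k\setminus C_m$. Choose $\theta>0$ such that $g<\theta p_k$ on all the sets $K_a$, and put
$$D_a=C\cap\Gamma_a\cap\{g\le\theta p_k\}.$$
This is a closed neighborhood of $K_a$ with $D_a\cap C_k=C_m$. Therefore $D_a\subseteq U_a\cup X_m$ in $X$.

Let $F\in\F$ and $T\ne\emptyset$. Put $\Gamma=\bigcup_{a\in T}\Gamma_a$ and $F'=F\setminus\bigcup_{a\in T}D_a$. Clearly $F'+C_m\subseteq F'$ and $F'\cap C_m=\emptyset$, so it remains to show that $F'$ is trivial. For $j\ge k$ the set $F'\cap\dot X_j$ is empty or equal to $F\cap\dot X_j$. For $j<k$ we apply Lemma~\ref{l:flow} to the pair $F'\cap\dot X_j\subseteq F\cap\dot X_j$, with compact sets $Z'$ and $Z$.

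Adding a vector of $C_k$ preserves $F\cap\dot X_j$, the complement of $\Gamma$, and the function $p_k$. In case (i) we use the vector $e$ already chosen. The function $g(x+te)$ is nondecreasing in $t$ and tends to infinity uniformly for $x\in Z$, as required.

In case (ii), the Hahn--Banach theorem and compactness give finitely many linear functionals $\varphi_i$ with $|\varphi_i|\le p_m$ such that the sets $\{\varphi_i>\theta p_k\}$ cover $Z'\cap\Gamma$. Choose $e\in C_k\setminus C_m$ annihilated by all of them. Then $Z'+te\subseteq F'$ for all $t\ge0$, and again $g(x+te)\to\infty$ uniformly for $x\in Z$.
\end{proof}

The three claims prove the proposition.
\end{proof}

Taking $p_n(x)=\sum_{i<n}|x_i|$, we see that $\IP$ is tame with respect to $(\IP_n)_{n\in\w}$. The converse part of Theorem~\ref{t:cones} depends on the following property of $\IP$.

\begin{lemma}\label{l:push}
Let $\Sigma$ be a compact subset of an open set $U\subseteq\IP$. There is a level-preserving map $\psi:\IP\to\IP$ that is the identity outside $U$ and whose image misses a neighborhood of $\Sigma$.
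\end{lemma}

\begin{proof}
Write $|x|_k=x_0+\dots+x_{k-1}$, and let $\rho_k(x)=(x_0,\dots,x_{k-1})/|x|_k$ be the projection of $\IP\setminus\IP_k$ onto a simplex. By compactness, for large $k$ the set $\Sigma$ misses $\IP_k$ and there is a function $\beta\ge0$ on this simplex that equals $1$ near $\rho_k(\Sigma)$ and such that $\beta\circ\rho_k$ vanishes outside $U$. Choose $\theta$ with $x_k<\theta|x|_k$ on $\Sigma$.

Let $\psi$ add $\theta\beta(\rho_k(x))|x|_k$ to the coordinate $x_k$ and fix the points of $\IP_k$. This map is continuous because $\beta$ is bounded. Its image misses the neighborhood of $\Sigma$ defined by $\beta(\rho_k(x))=1$ and $x_k<\theta|x|_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cones}]
Suppose that the condition of the theorem holds. Since it is preserved when $q$ is enlarged, we can choose the seminorms $p_n$ inductively so that Proposition~\ref{p:convex} applies. Then $X\cong\IP$ by Theorem~\ref{t:key}.

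Now suppose that the condition fails for a seminorm $p$, and take $p_1=p$. Then $\pi_n(C_1)$ is a finite-dimensional subspace for every $n$. Assume that $X$ is homeomorphic to $\IP$, and identify the two spaces. Since $\IP$ is not metrizable, all the sets $X_n$ are nonempty.

We first compare the two skeleta. For some $a\ge1$ the cone $\pi_a(C)$ contains two distinct rays. Surround them by open cones in $E/N_a$ whose closures meet only at the origin. The preimages are nonempty open subsets of $X$ whose closures meet only inside $X_a$. Hence $\IP_b\subseteq X_1$ for some $b\ge1$. Similarly, the closures of the open sets $\{x_i>\frac23(x_0+\dots+x_b)\}\subseteq\IP$, $i=0,1$, meet only inside $\IP_{b+1}$. By \eqref{e:closure} there is $n$ with
$$X_n\subseteq\IP_{b+1}\subseteq\IP_b\subseteq X_1.$$

The subspace $L=\pi_n(C_1)$ is nonzero because $X_1\ne X_n$. Lift the vectors of a basis of $L$ and their opposites to $C_1$, and extend linearly over each orthant. This gives a positively homogeneous section $s:L\to C_1$ of $\pi_n$. The set $\Sigma=\Ray(s(L))$ is compact and disjoint from $X_n$. By Lemma~\ref{l:push} there is a map $\psi$ that preserves the layers of $\IP$, fixes $X_n$ pointwise, and omits an open neighborhood $O$ of $\Sigma$.

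Choose $m>n$ so large that $M=\pi_m(C_n)\ne\{0\}$ and
\begin{equation}\label{e:O}
x\in O\quad\mbox{whenever $x\in C$ and $p_m(x-s(v))=0$ for some $v\in L\setminus\{0\}$.}
\end{equation}
This is possible because $s$ maps the unit sphere of $L$ to a compact subset of $O$. The set $M=\pi_m(C_1)\cap\pi_m(N_n)$ is a finite-dimensional subspace, so $\pi_m$ has a positively homogeneous section $s':M\to C_n$. Consider the positively homogeneous map
$$\varphi:C_1\to M,\qquad\varphi(x)=\pi_m(x-s(\pi_n(x))).$$
We have $\varphi\circ s'=\mathrm{id}_M$. By \eqref{e:O}, the map $\varphi$ has no zeros on $X_1\setminus(X_n\cup O)$.

Let $D$ be the unit ball of $M$. The section $s'$ defines a map $\partial D\to X_n\subseteq\IP_{b+1}$. Joining this map by segments to the $b$-th unit vector of $\HL^{<\w}$, we extend it to a map $f:D\to\IP_b$ that sends the interior of $D$ into the layer $\dot\IP_b$. The map $\psi\circ f$ agrees with $f$ on $\partial D$ and sends the interior into $\dot\IP_b\setminus O\subseteq X_1\setminus(X_n\cup O)$. Its composition with $\varphi/\|\varphi\|$ is therefore a retraction of $D$ onto $\partial D$. This contradicts Brouwer's theorem.
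\end{proof}

\begin{example}\label{ex}
For $I\subseteq\w$, the ray space of $\{x\in\IR^{<\w}:x_i\ge0\mbox{ for }i\in I\}$ is homeomorphic to $\IP$ if and only if $I$ is infinite.
\end{example}

\begin{example}
Let $E$ be a metrizable locally convex space of countable algebraic dimension. The sphere $\Ray(E)$ is homeomorphic to $\IP$ if and only if no continuous seminorm on $E$ has a kernel whose topology is weak (the zero kernel counts as weak). This holds, for instance, for the subspace of $\ell_2^\w$ formed by the double sequences with finitely many nonzero entries.
\end{example}

\section{Counterexamples to the conjecture}\label{s:false}

Theorem~\ref{t:false} is the union of the two propositions below.

\begin{proposition}\label{p:hemi}
The hemisphere $H=\Ray(\{x\in\IR^{<\w}:x_0\ge0\})$ has property $(*)$ and is not homeomorphic to $\IP$.
\end{proposition}

\begin{proof}
The second assertion is the case $I=\{0\}$ of Example~\ref{ex}. For the first, put
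$$H_n=\{x\in H:x_0=\dots=x_{n-1}=0,\ x_n\ge0\}.$$
These sets are closed, decrease, and have empty intersection. The set $H\setminus H_n$ is metrizable, since its points can be normalized by $\sum_{i\le n}|x_i|=1$. If $U\ni x$ is open in $H_n$ and $m$ is large, then $y+tx\in U$ for all $y\in H_m$ and $t>0$, so $H_m\subseteq\overline U$. Thus $(H_n)_{n\in\w}$ is a superskeleton.

Let $n<m$, and let $e_n$ be the $n$-th unit vector. A map of the Hilbert cube into $H_n$ misses some $H_r$, and so it lifts to the cone. Adding $te_n$ to the lift gives a homotopy that misses $H_{n+1}$ for all $t>0$. Hence $H_m$ is a $Z$-set in $H_n$.

The segments to $e_n$ contract $H_n\setminus H_m$. Normalizing by $\sum_{i\le m}|x_i|=1$, we write $H_n\setminus H_m$ as $T\times\IR^{<\w}$, where $T$ is an open subset of a finite-dimensional hemisphere. By (F3), $H_n\setminus H_m\cong\sigma$.
\end{proof}

\begin{remark}
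The layers of $H$ are convex cones. So the convex open sets form a base of $H$ whose finite intersections are all trivial. This shows that the complements $X\setminus\overline B$ cannot be omitted from the definition of a cell in Theorem~\ref{t:main}.
\end{remark}

In the next examples it is the intersections of two open sets that carry homology. For a nonempty set $A\subseteq\IN=\{1,2,\dots\}$, choose pairwise orthogonal subspaces $E_k\subseteq\ell_2$, $k\in A$, with $\dim E_k=k+1$. Let $\Lambda$ be their union. Then $\Lambda\setminus\{0\}$ is homotopy equivalent to the disjoint union of the spheres $S^k$, $k\in A$. Put $X^A=\Ray(\Omega)$, where
$$\Omega=\{(z,s,b,c)\in\Lambda\times\HL\times\HL^{<\w}\times\HL^{<\w}:\ z\ne0\mbox{ or }s=0\mbox{ or }b=0\}.$$

\begin{proposition}
The spaces $X^A$ have property $(*)$, and no two of them are homeomorphic.
\end{proposition}

\begin{proof}
Write $X=X_0=X^A$. For $n\ge1$ put $p_n=\|z\|+s+\sum_{i<n}(b_i+c_i)$ and $X_n=\{p_n=0\}$. Call a point {\em singular} if $z=0$ and $s>0$. For $V\subseteq X$ let $V'=V\cap\{z\ne0\mbox{ or }s=0\}$.

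\begin{claim}\label{cl:standard}
Every point $x$ has a base of contractible open neighborhoods $V$, called standard, such that:
\begin{enumerate}
\item $(V+X_m)\cap\Omega\subseteq V$ for large $m$;
\item if $x$ is not singular, then $V'$ is contractible;
\item if $x$ is singular, then $z:V'\to\Lambda\setminus\{0\}$ is a homotopy equivalence of cones.
\end{enumerate}
\end{claim}

\begin{proof}
If $z(x)\ne0$, use small convex neighborhoods on which $z$ stays in a single set $E_k\setminus\{0\}$. For them $V=V'$.

Let $z(x)=0$. Normalize to $1$ some coordinate that is positive at $x$, choosing $s$ if $x$ is singular. In this chart define $V$ by $\|z\|<\varepsilon$ and by confining finitely many other coordinates to intervals around their values at $x$. If $s(x)=0$, then shrinking $s$ deforms both $V$ and $V'$ onto the contractible set $V\cap\{s=0\}$. If $x$ is singular, then $b(x)=0$, and shrinking $b$ deforms $V$ onto the contractible set $V\cap\{b=0\}$. In this case $V'$ is the product of $\{z\in\Lambda:0<\|z\|<\varepsilon\}$ and a convex set.
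\end{proof}

Every nonempty open set $U\subseteq X_n$ contains a point $x\in U'$. For large $m$ we have $y+tx\in U$ for all $y\in X_m$ and $t>0$. As $X\setminus X_n\cong\{p_n=1\}$ is metrizable, $(X_n)_{n\in\w}$ is a superskeleton.

Let $n<m$. The proof of Proposition~\ref{p:hemi}, with $e_n$ the unit vector of the coordinate $c_n$, shows that $X_m$ is a $Z$-set in $X_n$ and that $X_n\setminus X_m$ is contractible. This difference is locally contractible, by Claim~\ref{cl:standard} if $n=0$ and by convexity if $n\ge1$. It is $\sigma$-fd-compact, since $\Omega$ is the union of an open subset and two closed subsets of a $\sigma$-fd-compact metrizable space. The coordinates $c_i$, $i\ge m$, split off a factor $\HL^{<\w}$. By (F1) and (F3), $X_n\setminus X_m\cong\sigma$. This proves $(*)$.

Next let $V$ be a standard neighborhood of $x$, let $m$ be as in Claim~\ref{cl:standard}(1), and let $y\in X_m$. Call a neighborhood $W$ of $y$ {\em convex} if it is the trace of an open convex cone and, in case $b(y)\ne0$, satisfies $b\ne0$ everywhere. Such neighborhoods form a base at $y$. Apply Lemma~\ref{l:flow} with $e=y$. If $b(y)=0$, then adding $ty$ preserves $V$, so $V\cap W\subseteq V$ is a weak equivalence. If $b(y)\ne0$, then $V\cap W\subseteq V'$ and adding $ty$ preserves $V'$, so this inclusion is a weak equivalence. Consequently,
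\begin{equation}\label{e:link}
\begin{gathered}
\mbox{$V\cap W$ is weakly contractible unless $x$ is singular and $b(y)\ne0$,}\\
\mbox{in which case $z:V\cap W\to\Lambda\setminus\{0\}$ is a weak equivalence.}
\end{gathered}
\end{equation}

For $k\in\IN$ consider the following topological property, in which $\mathsf H_k$ denotes singular homology.
\begin{itemize}
\item[$(\mathrm A_k)$] For every point $x$ and every neighborhood $U$ of $x$ there are a neighborhood $V\subseteq U$ of $x$ and nonempty open sets $G_1,G_2$ such that every neighborhood $W$ of any point $y\in\overline G_1\cap\overline G_2$ contains a neighborhood $W_0$ of $y$ for which $\mathsf H_k(V\cap W_0)\to\mathsf H_k(U\cap W)$ is zero.
\end{itemize}
If $k\notin A$, then $X$ has $(\mathrm A_k)$. Indeed, take $V$ standard, $m$ large, $G_1=\{b_0>\frac23p_m\}$ and $G_2=\{c_0>\frac23p_m\}$. Then $\overline G_1\cap\overline G_2\subseteq X_m$, and \eqref{e:link} gives $\mathsf H_k(V\cap W_0)=0$ for convex $W_0$.

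If $k\in A$, let $x$ be singular and $U$ standard. Given $V,G_1,G_2$, choose a standard neighborhood $V_0\subseteq V$ of $x$. For large $m$ we have $X_m\subseteq\overline G_1\cap\overline G_2$. Take $y\in X_m$ with $b(y)\ne0$ and a convex neighborhood $W$ of $y$. Any neighborhood $W_0\subseteq W$ of $y$ contains a convex one, $W_1$. By \eqref{e:link}, the inclusion $V_0\cap W_1\subseteq U\cap W$ induces an isomorphism of the nonzero groups $\mathsf H_k$. It factors through $V\cap W_0$, so $(\mathrm A_k)$ fails. Thus the topology of $X^A$ determines $A$.
\end{proof}

\section{Bases with trivial cells}\label{s:cells}

\begin{lemma}\label{l:celltame}
Let $X$ be a second-countable space with a canonical superskeleton whose layers are $\sigma$-manifolds. If all cells of some base of $X$ are trivial, then $X$ is tame.
\end{lemma}

\begin{proof}
Let $\B$ be the family of finite intersections of members of the given base, and let every $\G_m$ be the family of all cells. Condition (T1) is clear.

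For (T2), take any $m$ such that $X_m$ misses all the sets $K_a$. By the regularity of $X\setminus X_m$, the set $K_a$ is covered by finitely many members $B$ of the given base with $\overline B\subseteq U_a\cup X_m$. Let $D_a$ be the union of their closures. Removing such sets from a cell leaves a cell.
\end{proof}

\begin{lemma}\label{l:boxes}
The space $\IP$ has a base all of whose cells are trivial with respect to $(\IP_n)_{n\in\w}$.
\end{lemma}

\begin{proof}
The function
$$u_i:\IP\setminus\IP_{i+1}\to[0,\infty],\qquad u_i(x)=x_i/(x_0+\dots+x_{i-1}),$$
is continuous and takes the value $\infty$ exactly on $\dot\IP_i$. The coordinates $(u_i)_{i>j}$ identify the layer $\dot\IP_j$ with $\HL^{<\w}$. A {\em box with range $[n,r]$} is a set
$$B=\{x\in\IP\setminus\IP_{n+1}:u_i(x)\in J_i\mbox{ for }n\le i\le r\},$$
where $J_n$ has the form $(c,\infty]$ and every other $J_i$ has the form $[0,c)$ or $(c,c')$. The numbers $c,c'\in(0,\infty)$ are the {\em ends} of $B$.

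Boxes are open, and those which contain $x$ and have $n=\ell(x)$ form a neighborhood base at $x$. If $j\le n$, then $\overline B\cap\dot\IP_j$ is defined by the conditions $u_i\in\overline J_i$. If $j>n$, then $B$ misses $\dot\IP_j$, while $\overline B$ misses $\dot\IP_j$ for $j\le r$ and contains it for $j>r$.

We choose finitely many boxes at each stage $k=1,2,\dots$. Let $q>k$ exceed the ranges of all earlier boxes. Cover the compact set $\Delta_k=\{x\in\IP:x_i=0\mbox{ for }i>k\}$ by boxes $B_1,\dots,B_s$ with ranges $[n_a,q]$, $n_a\le k$, whose intervals satisfy two requirements:
\begin{itemize}
\item each interval has diameter less than $1/k$ in a fixed metric of $[0,\infty]$;
\item the closure of each interval contains at most one end of an earlier box, and contains none if it contains $\infty$.
\end{itemize}
Then add to the definition of $B_a$ the conditions $u_{q+b}\in[0,c_{ab})$, $1\le b\le s$, where $c_{aa}<1<c_{ab}$ for $b\ne a$. The boxes still cover $\Delta_k$. Enlarging the new intervals slightly, we arrange that all ends used so far, in all coordinates, are pairwise distinct.

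These boxes form a base. Indeed, a given point $x$ lies in a box of stage $k$ for every large $k$. The numbers $u_i(x)$, $i>\ell(x)$, are bounded, so for large $k$ the range of this box starts at $\ell(x)$.

Consider a nonempty set
$$Q=\dot\IP_j\cap\bigcap_{B\in\mathcal S}B\setminus\bigcup_{B\in\mathcal T}\overline B,$$
where $\mathcal S$ and $\mathcal T$ are finite families of chosen boxes. These families are disjoint, and we may assume that all ranges start at or after $j$. We show that $Q$ is contractible by induction on $|\mathcal S|+|\mathcal T|$. If there are no boxes, then $Q\cong\HL^{<\w}$. Otherwise let $k$ be the latest stage that occurs, and keep the notation of that stage.

{\em Case 1: some box $B_a$ of stage $k$ belongs to $\mathcal T$.} The homotopy that replaces $u_{q+a}$ by $\max\{u_{q+a},t\}$, $0\le t\le1$, does not affect membership in the other boxes or in their closures. It preserves the complement of $\overline B_a$ and ends inside this complement. Hence deleting $B_a$ from $\mathcal T$ does not change the homotopy type of $Q$, and the induction hypothesis applies.

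{\em Case 2: all occurring boxes of stage $k$ belong to $\mathcal S$.} Among them choose a box $B^*$ whose range starts at the least index $n$. Let $B$ be an earlier box with range $[n',r']$, where $n'<n\le r'$. By the second requirement, the $n$-th interval of $B^*$ misses the closure of the $n$-th interval of $B$. So $B\notin\mathcal S$, and $B$ can be deleted from $\mathcal T$ without changing $Q$.

After these deletions every range lies in $[0,n)$ or in $[n,\infty)$. Accordingly, $Q=Q_1\times Q_2$, where $Q_1$ involves the coordinates below $n$ and $Q_2$ involves the others. The boxes defining $Q_1$ do not include $B^*$, so $Q_1$ is contractible by the induction hypothesis.

The set $Q_2$ is obtained from a product of intervals $I_i$ by removing the closures of some earlier boxes. These boxes restrict only coordinates $i\le q$. For such $i$ the interval $I_i$ lies in the $i$-th interval of $B^*$, so it contains at most one of their ends. Therefore we can orient $I_i$ so that a point moving forward in $I_i$ never enters, from outside, the closed $i$-th interval of any of these boxes.

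Given a nonempty compact set $Z\subseteq Q_2$, let $v_i$ be the most advanced value of $u_i$ on $Z$ for $i\le q$, and let $v_i=0$ for $i>q$. The segments from the points of $Z$ to $v$ stay in $Q_2$. Thus $Q_2$ is weakly contractible, and hence contractible.
\end{proof}

\section{Main results}\label{s:main}

We now prove Theorem~\ref{t:key}. Fix tame spaces $X$ and $Y$. The letters $\B$, $\G_m$, $\G$ will denote the families from Definition~\ref{d:tame} in either space. For $R\subseteq X\times Y$, the sets $R(x)=\{y:(x,y)\in R\}$ and $R^{-1}(y)=\{x:(x,y)\in R\}$ are the {\em fibers} of $R$. Images and preimages of sets under $R$ are unions of fibers. Put
$$R_0=\{(x,y)\in X\times Y:\ell(x)=\ell(y)\}.$$

\begin{definition}
A {\em tower} is a sequence $R_0\supseteq R_1\supseteq\dots\supseteq R_k$ of subspaces of $X\times Y$, together with numbers $0=m_0<m_1<\dots<m_k$, such that:
\begin{itemize}
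\item[(a)] for $i\ge1$ we have $R_i=R_{i-1}\setminus\{(x,y)\in A_i:\ell(x)<m_i\}$, where $A_i$ is a finite union of closed rectangles in $X\times Y$;
\item[(b)] the projections $R_i\to X$ and $R_i\to Y$ are open and surjective;
\item[(c)] every fiber of $R_i$ is the intersection of a layer with a member of $\G_{m_i}$.
\end{itemize}
The relation $R=R_k$ is the {\em top} of the tower.
\end{definition}

This definition is symmetric in $X$ and $Y$. The relation $R_0$ alone is a tower. Indeed, an open set that meets the $n$-th layer meets all the preceding layers, because the superskeleta are canonical, and this gives (b).

By (a), the set $R_i\cap(\dot X_n\times\dot Y_n)$ is the complement in $\dot X_n\times\dot Y_n$ of finitely many closed rectangles. So it is open there and has only finitely many distinct fibers. Moreover,
\begin{equation}\label{e:mono}
R_i(x')\supseteq R_i(x)\quad\mbox{for all $x'\in\dot X_n$ sufficiently close to $x\in\dot X_n$.}
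\end{equation}
By (b) and (c), all fibers are nonempty and contractible. They are open in the layers, and hence they are ARs.

In the next two lemmas, $R$ is the top of a tower, $K\subseteq X$ is a layered compact set, and $h:K\to Y$ is an embedding whose graph lies in $R$. The first lemma enlarges $K$. It is an elementary relative of Uspenskij's selection theorem for open relations with contractible fibers \cite{Usp}.

\begin{lemma}\label{l:extend}
For every fd-compactum $L\subseteq\dot X_n$, the map $h$ extends to an embedding of $K\cup L$ whose graph lies in $R$.
\end{lemma}

\begin{proof}
Put $T_0=K\cap\dot X_n$ and $T=T_0\cup L$. List the distinct fibers $R(x)$, $x\in T$, as $F_1,\dots,F_r$, in such an order that $F_a\subseteq F_b$ implies $a\le b$. By \eqref{e:mono}, the sets
$$T_b=T_0\cup\{x\in T:R(x)\in\{F_1,\dots,F_b\}\}$$
are closed.

Suppose that $h{\restriction}T_0$ has been extended to a map $f:T_{b-1}\to\dot Y_n$ with graph in $R$. Since $\dot Y_n$ is an ANR and $R$ is open in $\dot X_n\times\dot Y_n$, we can extend $f$ over a closed neighborhood $N$ of $T_{b-1}$ in $T_b$, keeping the graph in $R$. Every point $x$ of the closed set $T'=T_b\setminus\operatorname{int}N$ satisfies $R(x)=F_b$. So $f$ maps $T'\cap N$ into the AR $F_b$, and it extends to a map $T'\to F_b$. This defines $f$ on $T_b$.

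After $r$ steps we have a map $f:T\to\dot Y_n$ with graph in $R$. By (F2) and the openness of $R$, we may replace it by an embedding with graph in $R$ that agrees with $h$ on $T_0$. Together with the restrictions of $h$ to the finitely many other compact sets $K\cap\dot X_j$, it gives a continuous injection of $K\cup L$ into the Hausdorff space $Y$.
\end{proof}

The second lemma shrinks $R$. It is here that superconnectedness is used.

\begin{lemma}\label{l:refine}
Let $L\subseteq K\cap\dot X_n$ be compact, and let $W\subseteq Y$ be an open set containing $h(L)$. The tower can be extended by one term $R'$ so that $R'$ contains the graph of $h$ and $R'(O)\subseteq W$ for some neighborhood $O$ of $L$ in $X$.
\end{lemma}

\begin{proof}
Let $R=R_k$, and let $i\le k$ be the largest index with $m_i\le n$. The open set
$$G=(X\times Y)\setminus\bigcup_{i<j\le k}A_j$$
contains the graph of $h{\restriction}L$, and $R\cap G=R_i\cap G$. By compactness we can write $L=L_1\cup\dots\cup L_s$ with compact $L_a$, and find open sets $U_a\subseteq X\setminus X_{n+1}$ and $B_a\in\B$, such that
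\begin{equation}\label{e:cover}
L_a\subseteq U_a,\qquad h(K\cap U_a)\subseteq B_a\subseteq W,\qquad U_a\times B_a\subseteq G.
\end{equation}
For a nonempty set $S\subseteq\{1,\dots,s\}$, write $L_S$, $U_S$, $B_S$ for the corresponding intersections over $a\in S$. By (b), the set $R^{-1}(B_S)$ is open, and it contains $L_S$.

Fix a metric on $X\setminus X_{n+1}$ and replace each $U_a$ by the $\varepsilon$-neighborhood of $L_a$. For small $\varepsilon$, conditions \eqref{e:cover} persist and we gain two more.
\begin{itemize}
\item[(1)] If $U_S\ne\emptyset$, then $L_S\ne\emptyset$ and $U_S\subseteq R^{-1}(B_S)$.
\item[(2)] If $\ell(y)\le n$, then $R^{-1}(y)\setminus\overline U\ne\emptyset$, where $U=\bigcup_aU_a$.
\end{itemize}
Condition (1) follows from the compactness of the sets $L_a$. For (2), observe that only finitely many fibers are involved, and that by (F2) each of them has a point outside $L$.

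Let $x\in U_S$. By \eqref{e:cover} and (c),
$$R(x)\cap B_S=R_i(x)\cap B_S=F\cap B_S\cap\dot Y_{\ell(x)}$$
for some $F\in\G_{m_i}\subseteq\G_n$. By (1), this set is nonempty and $B_S$ meets $Y_n$. So $F\cap B_S\in\G$ by (T1). Since $\ell(x)\le n$, only finitely many sets $R(x)\cap B_S$ arise in this way.

Each of these sets, and each of the sets in (2), is a nonempty open subset of a layer. By the definition of a superskeleton, every sufficiently large $m>\max\{m_k,n\}$ therefore has the following properties.
\begin{itemize}
\item[(3)] For $x\in U_S$, the set $R(x)\cap B_S$ is the intersection of a layer with a member of $\G_m$, and its closure contains $Y_m$.
\item[(4)] For $\ell(y)\le n$, the closure of $R^{-1}(y)\setminus\overline U$ contains $X_m$.
\end{itemize}
By (T2), we can fix such an $m$ together with closed neighborhoods $D_a\subseteq U_a\cup X_m$ of the sets $L_a$ so that, in addition:
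\begin{itemize}
\item[(5)] For $\ell(y)\le n$ and $T\subseteq\{1,\dots,s\}$, the set $R^{-1}(y)\setminus\bigcup_{a\in T}D_a$ is the intersection of a layer with a member of $\G_m$.
\end{itemize}
Put $m_{k+1}=m$ and
$$R'=R\setminus\bigcup_{a=1}^s(D_a\setminus X_m)\times(Y\setminus B_a).$$
Condition (a) holds. Since $D_a\setminus X_m\subseteq U_a$, the graph of $h$ lies in $R'$ by \eqref{e:cover}. The set $O=\bigcup_aD_a\setminus X_m$ is a neighborhood of $L$ with $R'(O)\subseteq W$.

We next describe the fibers. For $x\in X$ let $S=\{a:x\in D_a\setminus X_m\}$. If $S$ is empty, then $R'(x)=R(x)$. Otherwise $x\in U_S$ and $R'(x)=R(x)\cap B_S$. If $\ell(y)>n$, then $R'^{-1}(y)=R^{-1}(y)$, because $U\cap X_{n+1}=\emptyset$. If $\ell(y)\le n$, then
$$R'^{-1}(y)=R^{-1}(y)\setminus\bigcup\{D_a:y\notin B_a\}\supseteq R^{-1}(y)\setminus\overline U.$$
By (1)--(3) and (5), all fibers are nonempty and satisfy (c).

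It remains to check that the projections of $R'$ are open. Let $(x,y)\in R'$, and let $V_1\times V_2$ be an open neighborhood of $(x,y)$. We have to show that the two projections of $R'\cap(V_1\times V_2)$ are neighborhoods of $x$ and $y$. If $\ell(x)<m$, then $R'$ is a neighborhood of $(x,y)$ in $R$, and this follows from (b) for $R$.

So let $x\in X_m$ and $y\in Y_m$. The set $V_1\cap R^{-1}(V_2)$ is a neighborhood of $x$. For a point $x'$ of this set, either $R'(x')=R(x')$, or the closure of $R'(x')$ contains $y$ by (3). In both cases $R'(x')$ meets $V_2$. Likewise, $V_2\cap R(V_1)$ is a neighborhood of $y$. For a point $y'$ of this set, either $R'^{-1}(y')=R^{-1}(y')$, or the closure of $R'^{-1}(y')$ contains $x$ by (4). In both cases $R'^{-1}(y')$ meets $V_1$. This proves (b) for $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
By (F2), the space $X$ is covered by countably many fd-compacta, each contained in a layer. Let $\mathcal L_X$ be a countable family that consists of these compacta and, for each of them, of compact subsets whose relative interiors form a base of that compactum. Define $\mathcal L_Y$ in the same way, and fix countable bases of $X$ and $Y$. Arrange in one sequence all pairs $(L,W)$ in which either $L\in\mathcal L_X$ and $W$ is a basic open subset of $Y$, or $L\in\mathcal L_Y$ and $W$ is a basic open subset of $X$.

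Start with the given embedding $h$ and the tower $R_0$, and treat the pairs in turn. For a pair with $L\in\mathcal L_X$, extend $h$ over $L$ by Lemma~\ref{l:extend}. If after this $h(L)\subseteq W$, extend the tower by Lemma~\ref{l:refine}. For a pair with $L\in\mathcal L_Y$, do the same for $h^{-1}$. At every step, $h$ is a homeomorphism between layered compact sets and its graph lies in the top of the tower.

The union of these maps is a level-preserving bijection $h:X\to Y$. Its graph lies in every relation that was constructed, and it is continuous on each member of $\mathcal L_X$. Let $x\in X$, and let $W$ be a basic neighborhood of $h(x)$. There is $L\in\mathcal L_X$ with $x\in L$ and $h(L)\subseteq W$. The step that treated $(L,W)$ produced a neighborhood $O$ of $L$ and a relation $R'$ such that $h(O)\subseteq R'(O)\subseteq W$. Thus $h$ is continuous. By symmetry, so is $h^{-1}$.
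\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The layers of $\IP$ are homeomorphic to $\HL^{<\w}\cong\sigma$, and Lemma~\ref{l:boxes} provides the required base. Conversely, a space satisfying the conditions of the theorem is tame by Lemma~\ref{l:celltame}, and hence is homeomorphic to $\IP$ by Theorem~\ref{t:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
We begin with the second assertion. Two fd-compacta in $\IP$ both miss some $\IP_r$, $r\ge1$. Proposition~\ref{p:convex}, applied to the seminorms $p_n(x)=\sum_{i<nr}|x_i|$, makes $\IP$ a tame space with both compacta in the layer of level $0$. Now apply Theorem~\ref{t:key}.

Let $X$ be second-countable, coregular and $\sigma$-fd-compact. By \cite[Lemma~1]{BS}, it is the union of an increasing sequence of regular, hence metrizable, open sets $M_n$. Choose functions $\rho_n:M_{n+1}\to[0,1]$ that are positive exactly on $M_n$. Choose also countable families $\F_n$ of functions $M_n\to[0,1]$ that contain $1$, are closed under products and generate the topology of $M_n$. Put $I=\{(n,f):n\in\w,\ f\in\F_n\}$.

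Define $v_m:M_m\to\IR^I$ as follows. The coordinate $(n,f)$ of $v_m(x)$ is zero if $x\notin M_n$. For $x\in M_n$ it equals
$$f(x)\prod_{n\le i<m}\rho_i(x)\quad\mbox{if }n\le m,\qquad\qquad f(x)\prod_{m\le i<n}\rho_i(x)^{-1}\quad\mbox{if }n>m.$$
This coordinate is continuous also at points $x\in M_m\setminus M_n$, since one of the factors $\rho_i$ is defined near $x$ and vanishes at $x$. We have $v_{m+1}=\rho_mv_m$ on $M_m$, so these maps define a single map $X\to\Ray(\IR^I)$. It is an embedding: the coordinate $(n,1)$ is positive exactly on $M_n$, and there $f$ is the ratio of the coordinates $(n,f)$ and $(n,1)$.

The linear span of $\F_n$ is a unital algebra separating the points of $M_n$. So the rays corresponding to finitely many distinct points are linearly independent. Let $C'\ni0$ be the convex cone generated by all these rays. For disjoint fd-compacta $K_1,\dots,K_r\subseteq M_m$, the map $(x_a,t_a)_a\mapsto\sum_at_av_m(x_a)$ is injective on $\prod_a(K_a\times[1/j,j])$. Countably many images of this form cover $C'\setminus\{0\}$, so $C'$ is $\sigma$-fd-compact.

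The cone $C=C'\times\HL^{<\w}$ in $\IR^I\times\IR^{<\w}$ satisfies the condition of Theorem~\ref{t:cones}. Indeed, the kernel of a continuous seminorm contains some unit vector of the second factor, and the corresponding coordinate maps the intersection of this kernel with $C$ onto a half-line. Hence $X$ embeds into $\Ray(C)\cong\IP$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:key} also gives a short proof of the uniqueness of countable second-countable spaces with canonical superskeleta, established in \cite{BS}. One replaces layered compacta by finite sets and takes all open sets for $\B$ and $\G_m$. Lemma~\ref{l:extend} then reduces to choosing a new point in an infinite fiber.
\end{remark}

Theorem~\ref{t:cones} shows that the sphere $\Ray(\IR^{<\w})$, like the hemisphere, retains a finite-dimensional obstruction which $\IP$ does not have. Our method does not characterize these spaces or their projective quotients.

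\begin{problem}
Find topological characterizations of $\Ray(\IR^{<\w})$, $\IR\mathsf P^\infty$ and $\mathbb C\mathsf P^\infty$.
\end{problem}

\end{document}
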